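\documentclass{article}
\usepackage[left=3.0cm,top=2.5cm,right=2.0cm,bottom=2.0cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\begin{center}
{\large\bf Two Fluid Bianchi Type-I Universe with Arbitrary Dark Energy Stress:\\ a Polarization Bound That Cannot Be Cancelled}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we bound the anisotropy of a Bianchi type-I (BT-I) universe containing dust and a dark energy (DE) whose three principal pressures are arbitrary functions of time. Such a DE can be tuned to cancel both the temperature and the polarization quadrupole of the cosmic microwave background (CMB). We show that it cannot also cancel the polarization hexadecapole. To second order in the shear, and for any optical depth, the $\ell=4$ $E$-mode bounds the mean square anisotropy along the line of sight, with an optimal constant. When the shear changes sign at most once, we obtain a stronger bound from the quadrupoles, also optimal. With an envelope for the Planck multipoles, the r.m.s.\ anisotropic strain over $0\le z\le1.414$ is below about $1.8\times10^{-2}$ for any history. If the DE stress reverses at most once, the strain at $z=1.414$ is below $6\times10^{-4}$. If the DE is isotropic in this range, then $(\Omega_\sigma)_0\lesssim2.3\times10^{-5}$ whatever happened earlier, and $(\Omega_\sigma)_0\lesssim7\times10^{-9}$ if the shear reversed at most once.
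\end{abstract}

\section{Introduction}

The acceleration revealed by type Ia supernovae \cite{riess,perl} is usually attributed to a DE with negative pressure. Since the nature of DE is unknown, its pressure need not be the same in all directions. An anisotropic pressure would generate shear at late times, even in a universe that was isotropic at recombination. The BT-I space-time is the simplest setting in which to ask how much shear the observations allow.

Goswami et al.\ \cite{gos} fitted a BT-I model with dust and isotropic DE to $H(z)$ data and to supernovae with $z\le1.414$, holding the anisotropy parameter at $(\Omega_\sigma)_0=2\times10^{-4}$. Akarsu et al.\ \cite{aka} found $(\Omega_\sigma)_0\lesssim10^{-3}$ from data of this kind, $10^{-15}$ with CMB and baryon acoustic data, and $10^{-23}$ from nucleosynthesis; see also Tedesco \cite{ted}. The last two limits, and those of Saadeh et al.\ \cite{saa}, require that no anisotropic DE has acted on the shear. For a constant anisotropic equation of state, Appleby et al.\ \cite{abm} obtained a limit of order $10^{-4}$ from the temperature quadrupole. Other anisotropic DE models are constrained in Refs.\ \cite{km,ver,pal}. Recently, Battye and Moss \cite{bm} chose a time dependent stress for which the integrated shear vanishes. Their model passes the temperature test with a $5\pm2$ per cent directional variation of the Hubble rate at $z<0.2$. They pointed out that polarization imposes a second linear condition, and suggested that the stress could be adjusted to meet it too. This leaves open whether a large late anisotropy can be hidden from the CMB.

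In this paper, we show that polarization limits every such history, however it is tuned. The generation of polarization by shear is due to Rees \cite{rees}, and its linear theory is given by Basko and Polnarev \cite{bp} and Pontzen and Challinor \cite{pc}. General second order transfer equations are given in Refs.\ \cite{pit,bf}. To our knowledge, the sum rule (\ref{sum}) and Results 1--3 below are new. Section 2 sets up the field and transfer equations. Section 3 derives the bounds that follow from the quadrupoles. The hexadecapole is calculated in section 4 and converted into a bound in section 5. Section 6 treats the present anisotropy parameter and compares other tests, and section 7 summarizes the limits.

\section{Field and transfer equations for the BT-I universe}

We take $c=1$ and write the diagonal BT-I metric as
\be
ds^2=dt^2-a^2\sum_{i=1}^3e^{2\beta_i}dx_i^2,\qquad \sum_i\beta_i=0,\qquad a(t_0)=1 .
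\ee
The shear is $\sigma={\rm diag}(\dot\beta_i)$, assumed continuous, and $H=\dot a/a$. For matrices we write $X\cdot Y=\tr XY$, $|X|^2=X\cdot X$ and $X_{uv}=X_{ij}u^iv^j$. The two fluids are dust and a DE with $\rho_{de}>0$ and pressures $(\omega_{de}+\delta_i)\rho_{de}$, where $\sum_i\delta_i=0$. Both $\omega_{de}$ and $\delta_i$ may depend on time. The Einstein equations give
\be\label{ein}
3H^2=8\pi G(\rho_m+\rho_{de})+\tfrac12|\sigma|^2,\qquad
\frac{d}{dt}(a^3\sigma_i)=8\pi Ga^3\rho_{de}\,\delta_i .
\ee
The anisotropy parameter is $\Omega_\sigma=|\sigma|^2/6H^2$. The model of Ref.\ \cite{gos} has $\delta_i=0$ and constant $\omega_{de}$.

We label epochs by $z=1/a-1$ and define the anisotropic strain
\be
B(t)=\int_t^{t_0}\sigma\,dt' .
\ee
To first order, a source at time $t$ in the direction $e$ has $1+z_{\rm obs}=(1+z)(1+B_{ee})$. Thus $B$ is the quantity that makes the red shift depend on direction.

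The CMB is treated as a test field scattered by comoving electrons at the rate $\kappa=n_e\sigma_T>0$. The optical depth is $\tau(t)=\int_t^{t_0}\kappa\,dt'$. At an initial time $t_*$ before recombination, where $\tau=\tau_*$, the radiation is an isotropic unpolarized black body.

Let $e$ be the direction of a photon in the orthonormal frame, and let $x=2\pi\hbar\nu a/k_BT_0$. Let $m=(e_1+ie_2)/\sqrt2$, where $e_1,e_2$ are orthonormal and transverse to $e$. The momentum components scale as $1/(ae^{\beta_i})$. Parallel transport followed by projection on the screen changes $m$ only along $e$, by the amount that keeps $m\cdot e=0$. Hence
\be\label{ray}
\dot x=-x\sigma_{ee},\qquad \dot e=-\sigma e+\sigma_{ee}e,\qquad \dot m=\sigma_{em}\,e .
\ee
Let $f$ be the transverse occupation matrix, with intensity $I=\tr f$ and polarization $P=f_{mm}=(Q+iU)/2$. Write $N=\langle f\rangle$ for its average over directions. The Thomson transfer equations along the rays (\ref{ray}) are \cite{pc,pit}
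\be\label{boltz}
\frac{dI}{dt}=\kappa\left[\tfrac32(\tr N-N_{ee})-I\right],\qquad
\frac{dP}{dt}=\kappa\left[\tfrac32N_{mm}-P\right].
\ee
We expand these in the amplitude of $\sigma$, keeping $a(t)$ and $\kappa(t)$ fixed. No expansion in $\tau$ is made. Each result below is exact at the order stated; we do not estimate the higher orders, which carry further powers of the strain.

Put $n=1/(e^x-1)$ and $F=-x\,dn/dx$. At first order,
\[
I=n+F\,\Theta_{ee},\qquad P=F\,E_{mm},
\]
where $\Theta(t)$ and $E(t)$ are diagonal and traceless. The angular average is $N=\frac n3{\bf 1}+F(-\frac1{15}\Theta+\frac25E)$, so Eq.\ (\ref{boltz}) gives
\be\label{lin0}
\dot\Theta=-\sigma-\kappa\left(\tfrac9{10}\Theta+\tfrac35E\right),\qquad
\dot E=-\kappa\left(\tfrac1{10}\Theta+\tfrac25E\right).
\ee
In terms of $A=\Theta+E$, these known equations \cite{bp} become
\be\label{lin}
\dot A=-\sigma-\kappa A,\qquad \dot E=-\frac{\kappa}{10}(A+3E),\qquad A(t_*)=E(t_*)=0 .
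\ee
A suffix $0$ denotes the present value. In temperature units the observed patterns are $\Delta T/T_0=(\Theta_0)_{ee}$ and $(Q+iU)/T_0=2(E_0)_{mm}$. Their mean squares over the sky are $\frac2{15}|\Theta_0|^2$ and $\frac45|E_0|^2$.

\section{Anisotropy based on the CMB quadrupoles}

A multipole with power $D_\ell=\ell(\ell+1)C_\ell/2\pi$ has mean square $(2\ell+1)D_\ell/[2\ell(\ell+1)]$. Battye and Moss \cite{bm} allow for cancellation against the primordial signal by adding the observed and primordial amplitudes, and obtain $D_2^{TT}\lesssim2200\,\mu{\rm K}^2$ for the anisotropic part. We treat polarization in the same way. The $\Lambda$CDM values of $D_2^{EE}$ and $D_4^{EE}$ are $0.03$--$0.04\,\mu{\rm K}^2$. Pagano et al.\ \cite{pag} find both multipoles consistent with that model in the Planck $100\times143$ GHz spectrum, with errors dominated by cosmic variance. Allowing $0.06\,\mu{\rm K}^2$ for the observed power, and noting that $(\sqrt{0.06}+\sqrt{0.04})^2\simeq0.2$, we adopt
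\be\label{env}
D_2^{TT}\le2200\,\mu{\rm K}^2,\qquad D_2^{EE}\le0.2\,\mu{\rm K}^2,\qquad D_4^{EE}\le0.2\,\mu{\rm K}^2 .
\ee
This is an adopted envelope for the full-sky anisotropic signal, not a confidence limit. With $T_0=2.7255$ K it gives
\be\label{num}
|A_0|\le3.1\times10^{-5},\qquad |E_0|\le1.2\times10^{-7},\qquad p_4\le7.8\times10^{-8},
\ee
where $p_4$ is the r.m.s.\ of the $\ell=4$ part of $(Q+iU)/T_0$.

For numerical values at $z\le3$ we take $\kappa=\kappa_0(1+z)^3$ with $\kappa_0=1.8\times10^{-3}H_0$. This corresponds to the Planck baryon density \cite{pl} with about $90$ per cent of the baryons ionized. For a mean expansion with $(\Omega_m)_0=0.3$ and $\omega_{de}=-1$,
\be\label{tau}
\tau=\frac{2\kappa_0}{3(\Omega_m)_0H_0}\left(\frac H{H_0}-1\right)=4.0\times10^{-3}\left(\frac H{H_0}-1\right).
\ee

We now consider one diagonal component and drop its index. Define
\[
Y=e^{-\tau}A,\qquad \xi=\tfrac{10}7\left(e^{7\tau/10}-1\right)\ge\tau .
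\]
Integration of Eq.\ (\ref{lin}) gives
\be\label{Y}
\frac{dY}{d\xi}=\frac{\sigma}{\kappa}e^{-17\tau/10},\qquad Y(0)=A_0,\qquad Y(\xi_*)=0,\qquad
\int_0^{\xi_*}Y\,d\xi=-10E_0 .
\ee
The function $b=Y-A_0=\int_t^{t_0}\sigma e^{-\tau}dt'$ is the strain screened by scattering. It is related to $B$ by
\be\label{Bb}
B(\tau)=e^\tau b(\tau)-\int_0^\tau e^{\tau'}b\,d\tau' .
\ee

Fix a time $t_1$, with corresponding values $z_1,\tau_1,\xi_1$, and put $L=10|E_0|+\xi_1|A_0|$. Suppose that $\sigma$ changes sign at most once. After an overall change of sign if necessary, $Y$ rises on an interval $[0,\xi_c]$ and then falls to zero on $[\xi_c,\xi_*]$. In particular $Y\ge\min(A_0,0)$. There are two cases.

(i) If $A_0\ge0$, then $Y\ge0$ and $|b|\le Y+A_0$. Hence $\int_0^{\xi_1}|b|\,d\xi\le L$ by Eq.\ (\ref{Y}).

(ii) If $A_0<0$, then $|b|=Y+|A_0|$. When $Y(\xi_1)<0$, the function $Y$ is negative on all of $[0,\xi_1]$. When $Y(\xi_1)\ge0$, it is non-negative on $[\xi_1,\xi_*]$. Either way $\int_0^{\xi_1}Y\,d\xi\le10|E_0|$, and the same bound follows.

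Equality holds in case (ii) whenever $Y$ vanishes beyond $\xi_1$ and has a non-negative integral. Using also Eq.\ (\ref{Bb}), we have the following.

\medskip\noindent{\bf Result 1.} {\it At first order, if a component of the shear changes sign at most once, then for that component and every $t_1$,}
\be\label{R1}
\int_0^{\xi_1}|b|\,d\xi\le10|E_0|+\xi_1|A_0|,\qquad
\int_0^{\tau_1}|B|\,d\tau\le(1+\tau_1)e^{\tau_1}\left(10|E_0|+\xi_1|A_0|\right).
\ee
{\it Neither coefficient in the first inequality can be reduced.}
\medskip

A bound at each red shift follows if the hypothesis is placed on the stress. Suppose that $\sigma(t_*)=0$, that $\delta$ changes sign at most once, and that $\kappa a^3$ does not increase on $[t_1,t_0]$. By Eq.\ (\ref{ein}), and up to an overall sign, $a^3\sigma$ first decreases from zero and then increases. So $\sigma$ changes sign at most once, and $a^3\sigma$ is increasing while it is positive. Equation (\ref{Y}) then shows that $b$ is concave on $[0,\min(\xi_c,\xi_1)]$. Also $b(0)=0$, and $b$ falls beyond $\xi_c$.

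If $b(\xi_1)\ge0$, it follows that $b(\xi)\ge b(\xi_1)\,\xi/\xi_1$ on $[0,\xi_1]$, and Eq.\ (\ref{R1}) gives $b(\xi_1)\le2L/\xi_1$. If $b(\xi_1)<0$, then $0\le Y(\xi_1)<A_0$, and so $|b(\xi_1)|\le|A_0|\le L/\xi_1$. We insert these bounds in Eq.\ (\ref{Bb}) and combine the three components by the triangle inequality.

\medskip\noindent{\bf Result 2.} {\it Let the shear vanish initially, let each $\delta_i$ change sign at most once, and let $\kappa a^3$ be non-increasing on $[t_1,t_0]$. Then, at first order,}
\be\label{R2}
|B(t_1)|\le(2+\xi_1)\,e^{\tau_1}\left(\frac{10|E_0|}{\xi_1}+|A_0|\right).
\ee

This covers every monotonic $\delta_i(z)$, for which the temperature quadrupole alone can be cancelled exactly. At $z_1=1.414$ we have $\tau_1=4.9\times10^{-3}$ and $|B|\le5.6\times10^{-4}$. The shear $\sigma/H$ averaged over $\ln a$ is $B/\ln(1+z_1)$. The anisotropy parameter of this mean shear therefore satisfies
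\be
\bar\Omega_\sigma\equiv\frac{|B(t_1)|^2}{6\ln^2(1+z_1)}\le6.7\times10^{-8}.
\ee

The restriction on sign changes cannot be dropped. Any smooth $Y$ with $Y(0)=Y(\xi_*)=0$ and $\int Yd\xi=0$ defines a shear through Eq.\ (\ref{Y}), and a stress through Eq.\ (\ref{ein}). For all these histories the present CMB is isotropic and unpolarized at first order. To bound them we must go to second order.

\section{Polarization hexadecapole in the model}

Write $P=FE_{mm}+P^{(2)}$. Since $F=x/[4\sinh^2(x/2)]$, we have $-xF'/F=x\coth(x/2)-1\equiv\gamma$. The second order part of Eq.\ (\ref{boltz}), with Eq.\ (\ref{ray}), is
\be\label{sec}
\partial_tP^{(2)}+\kappa P^{(2)}=-F\left[\gamma\,\sigma_{ee}E_{mm}+2\,\sigma_{em}E_{em}\right]+\tfrac32\kappa N^{(2)}_{mm}.
\ee
The two terms in the bracket describe the anisotropic red shift and the deflection of radiation that is already polarized. The last term is a pure quadrupole, so it does not contribute at $\ell=4$.

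For symmetric traceless $X$ and $W$, let $X\odot W$ be the totally symmetric traceless part of $X\otimes W$. This is the $\ell=4$ part of the product under rotations; the other parts have $\ell\le3$. Because it is totally symmetric, $\sigma_{ee}E_{mm}$ and $\sigma_{em}E_{em}$ have the same $\ell=4$ part, namely $(\sigma\odot E)_{eemm}$. This is an $E$-mode. Integrating Eq.\ (\ref{sec}), we get
\be\label{P4}
P_{\ell=4}(t_0)=-\lambda F\int_{t_*}^{t_0}e^{-\tau}(\sigma\odot E)_{eemm}\,dt,\qquad
\lambda=\gamma+2=1+x\coth\frac x2\ge3 .
\ee

The integrand has no evident sign. However, Eq.\ (\ref{lin}) and $\dot\tau=-\kappa$ give
\begin{align}
\frac d{dt}\left[e^{-\tau}\left(\tfrac32E\odot E-A\odot E\right)\right]
&=e^{-\tau}\sigma\odot E+\kappa e^{-\tau}\left[\tfrac32E\odot E+\tfrac1{10}(A-3E)\odot(A+3E)\right]\nonumber\\
&=e^{-\tau}\sigma\odot E+\frac{\kappa e^{-\tau}}{10}\left[A\odot A+6E\odot E\right].
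\end{align}
We integrate this identity and use it in Eq.\ (\ref{P4}). In temperature units, $(Q+iU)/T_0=2P/F$, the result is the sum rule
\be\label{sum}
\frac{(Q+iU)_{\ell=4}}{T_0}=\frac\lambda5K_{eemm},\qquad
K=\int_0^{\tau_*}e^{-\tau}\left(A\odot A+6E\odot E\right)d\tau+10A_0\odot E_0-15E_0\odot E_0 .
\ee
It includes any number of scatterings and holds through recombination. Apart from two terms fixed by the present quadrupoles, $K$ is a sum of squares.

We also need the sky average of $|K_{eemm}|^2$. By Schur's lemma it is a fixed multiple of $|K|^2$, the sum of the squared components. To find the multiple, take $Z={\rm diag}(-1,-1,2)/3$ and let $\mu$ be the third component of $e$. Then $|Z\odot Z|^2=8/35$ and $|(Z\odot Z)_{eemm}|=\frac12(1-\mu^2)|\mu^2-\frac17|$, whose mean square is $8/2205$. The multiple is therefore $1/63$, and
\be\label{p4}
p_4^2=\frac{\lambda^2|K|^2}{1575}.
\ee

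\section{Anisotropy based on the hexadecapole}

It remains to show that the squares in Eq.\ (\ref{sum}) cannot cancel one another. Define
\be
J=\int_0^{\tau_*}e^{-\tau}\left(|A|^2+6|E|^2\right)d\tau,\qquad R=10A_0\cdot E_0-15|E_0|^2 ,
\ee
and introduce the cubic harmonic of the principal axes,
\[
C_{ijkl}=\sum_{s=1}^3\delta_{is}\delta_{js}\delta_{ks}\delta_{ls}
-\tfrac15\left(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}\right).
\]
This tensor is symmetric and traceless, with $|C|^2=6/5$. For diagonal traceless $X$ and $W$, its full contraction with $X\odot W$ is
\[
C\cdot(X\odot W)=\sum_sX_{ss}W_{ss}-\tfrac25X\cdot W=\tfrac35X\cdot W .
\]
Hence $C\cdot K=\frac35(J+R)$. The Cauchy--Schwarz inequality gives $|K|\ge\sqrt{3/10}\,(J+R)$, which we combine with Eq.\ (\ref{p4}).

To see that the constant is attained, take a history with $A_0=E_0=0$ for which $A$ spans the plane of diagonal traceless matrices. The form $M=\int e^{-\tau}(A\otimes A+6E\otimes E)\,d\tau$ is positive definite on that plane. Equations (\ref{lin}) act in the same way on both components, so replacing $\sigma$ by $M^{-1/2}\sigma$, times any small constant, makes $M$ isotropic. Then $K$ is invariant under permutations and reflections of the axes. It is thus a multiple of $C$, and equality holds.

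Finally, integration of the first of Eqs.\ (\ref{lin}) gives $B=A-A_0-\int_0^\tau A\,d\tau'$. Let the suffix ``rms'' denote the root mean square with respect to $\tau$ on $[0,\tau_1]$. Then $A_{\rm rms}^2\le e^{\tau_1}J/\tau_1$ and $|\int_0^\tau A\,d\tau'|\le\tau_1A_{\rm rms}$. We arrive at our main result.

\medskip\noindent{\bf Result 3.} {\it For every shear history of a diagonal BT-I universe and every ionization history, the second order hexadecapole satisfies}
\be\label{R3}
J\le\frac{\sqrt{5250}\;p_4}{1+x\coth(x/2)}-R ,
\ee
{\it and the constant is optimal. For every $t_1$,}
\be\label{rms}
B_{\rm rms}\le(1+\tau_1)\,e^{\tau_1/2}\sqrt{J/\tau_1}+|A_0| .
\ee
{\it In particular, if the first order polarization quadrupole and the second order hexadecapole both vanish, then the shear vanishes at all times after $t_*$.}
\medskip

For the last statement, $E_0=0$ gives $R=0$, so $J=0$. Then $A\equiv0$, and $\sigma\equiv0$ by Eq.\ (\ref{lin}). The derivation of Result 3 does not use the Einstein equations, so it places no condition on the source of the shear.

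At frequencies of $100$ GHz and above, $\lambda\ge3.49$. Equation (\ref{num}) gives $|R|<4\times10^{-11}$, and therefore
\be\label{J}
J\le1.62\times10^{-6}\left(\frac{D_4^{EE}}{0.2\,\mu{\rm K}^2}\right)^{1/2}.
\ee
Over $0\le z\le1.414$ this gives $B_{\rm rms}\lesssim1.8\times10^{-2}$. The r.m.s.\ directional variation of $1+z_{\rm obs}$ is smaller by the factor $\sqrt{2/15}$, and so is below $0.7$ per cent. These limits scale only as the fourth root of the adopted $D_4^{EE}$.

\section{Present value of the anisotropy parameter}

For arbitrary stress, the strain does not limit the shear at a single instant, since a sufficiently short episode of large shear produces very little strain. A limit on $(\Omega_\sigma)_0$ does follow if the model of Ref.\ \cite{gos} holds over the range of its data. Let $\delta_i=0$ for $z\le z_1$, with no assumption about earlier times. In that range $\sigma=\sigma_0a^{-3}$ and $\kappa=\kappa_0a^{-3}$, so $B=\sigma_0\tau/\kappa_0$. Hence $B_{\rm rms}=|\sigma_0|\tau_1/(\sqrt3\kappa_0)$, and
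\be\label{Om}
(\Omega_\sigma)_0=\frac{\kappa_0^2}{H_0^2}\,\frac{B_{\rm rms}^2}{2\tau_1^2}\lesssim2.3\times10^{-5}\qquad(z_1=1.414).
\ee
The value $2\times10^{-4}$ would give $J$ about nine times the limit (\ref{J}). Thus no earlier anisotropic stress can reconcile it with the envelope (\ref{env}).

If each component of the shear has changed sign at most once, we may use Eq.\ (\ref{R1}) with $\int_0^{\tau_1}|B_i|\,d\tau=|\sigma_{0i}|\tau_1^2/2\kappa_0$. This gives
\be
(\Omega_\sigma)_0\le\frac23\,\frac{\kappa_0^2}{H_0^2}\,\frac{(1+\tau_1)^2e^{2\tau_1}}{\tau_1^4}\left(10|E_0|+\xi_1|A_0|\right)^2\simeq7\times10^{-9}\qquad(z_1=1.414).
\ee

\subsection{Compensated dark energy}

The models of Battye and Moss \cite{bm} are axisymmetric. Up to corrections of the order of the reionization optical depth, $A=Q_T\,{\rm diag}(1,1,-2)$, where $Q_T(\eta)$ is their partial integral of the shear in conformal time. They impose $Q_T(\eta_0)\simeq0$ and suggest adding $\int gQ_T\,d\eta\simeq0$, where $g$ is the visibility function.

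In the axisymmetric case $K=\frac32(J+R)\,Z\odot Z$. Equation (\ref{R3}) then becomes an equality, with $5250$ replaced by $6125/2$. We obtain the further requirement
\be
\int g\,Q_T^2\,d\eta\lesssim2\times10^{-7}.
\ee
Its integrand is positive, so it cannot be met by cancellation between red shift bins, however many are used. We have not applied it to their posterior samples.

\subsection{Spectral distortion}

Scattering of anisotropic radiation also mixes black bodies. This gives a known test that is free of cancellations \cite{good,steb,ccb}. For late scattering of a quadrupole the distortion is $y\simeq\frac9{10}\int\langle\Theta_{ee}^2\rangle\,d\tau\simeq\frac3{25}J$. The FIRAS limit $|y|<1.5\times10^{-5}$ \cite{fix} gives $J\lesssim1.3\times10^{-4}$. The bound (\ref{J}) is nearly $80$ times stronger, and would remain about $25$ times stronger if the limit on $y$ were lowered threefold.

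\subsection{Shadows of clusters}

The bound (\ref{rms}) is weakest at small $z$, where there is little optical depth. Clusters help in this range, as they do in tests of radial homogeneity \cite{good,zs}. By Eq.\ (\ref{lin0}), a comoving cloud of small optical depth $\tau_c$ changes the temperature behind it by
\be
\frac{\Delta T}{T}=-\tau_c\left(\tfrac9{10}\Theta+\tfrac35E\right)_{ee}\simeq-\tfrac9{10}\tau_cB_{ee},
\ee
where the last form neglects $A_0$, $E_0$ and terms of order $\tau B$. This imitates the kinetic Sunyaev--Zel'dovich effect of a radial velocity $0.9B_{ee}$. Planck limits the r.m.s.\ radial velocity of clusters at $z\simeq0.15$ to $800$ km/s \cite{p13}, which suggests $|B|\lesssim8\times10^{-3}$ there. This figure is only an estimate, since it treats the clusters as evenly spread over the sky at one red shift. Measurements of the remote quadrupole through polarized scattering \cite{kry} offer a related test.

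\section{Conclusion}

We have bounded the anisotropy of the two fluid BT-I universe without choosing a form for the DE stress. The two CMB quadrupoles can be cancelled together, but only if the shear reverses at least twice. The polarization hexadecapole then remains, and it bounds the mean square of the anisotropy. The table collects the upper limits that follow from Eqs.\ (\ref{env}) and (\ref{tau}), rounded to two figures. In the last two rows the DE is isotropic for $z\le z_1$.

\begin{center}
\begin{tabular}{|c|l|c|c|c|}
\hline
Quantity & History & $z_1=1$ & $z_1=1.414$ & $z_1=3$\\
\hline
$B_{\rm rms}$ & arbitrary & $2.3\times10^{-2}$ & $1.8\times10^{-2}$ & $1.1\times10^{-2}$\\
$|B(t_1)|$ & as in Result 2 & $8.5\times10^{-4}$ & $5.6\times10^{-4}$ & $2.4\times10^{-4}$\\
$\bar\Omega_\sigma$ & as in Result 2 & $2.5\times10^{-7}$ & $6.7\times10^{-8}$ & $5.0\times10^{-9}$\\
$(\Omega_\sigma)_0$ & arbitrary before $t_1$ & $9.4\times10^{-5}$ & $2.3\times10^{-5}$ & $1.0\times10^{-6}$\\
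$(\Omega_\sigma)_0$ & one shear reversal & $4.3\times10^{-8}$ & $7.1\times10^{-9}$ & $1.7\times10^{-10}$\\
\hline
\end{tabular}
\end{center}

For comparison, Ref.\ \cite{gos} uses $(\Omega_\sigma)_0=2\times10^{-4}$, and the $H(z)$ and supernova limit of Ref.\ \cite{aka} is about $10^{-3}$. The temperature quadrupole alone bounds none of the entries. At $z\lesssim1$ the first row is comparable to the sensitivity of directional supernova fits, but it continues to tighten beyond their reach. Where the shear is assumed to decay freely from early times, or to follow a specified Lagrangian, the limits of Refs.\ \cite{aka,saa,pal} can be much stronger than ours.

The proof of Result 3 uses fixed principal axes, as in Refs.\ \cite{gos,bm}, and does not cover precessing axes. The tabulated numbers assume homogeneous electrons and the envelope (\ref{env}). Turning them into confidence limits would require a fit of the pattern (\ref{sum}) to the masked polarization maps. The frequency factor $1+x\coth(x/2)$ would distinguish that pattern from primordial polarization.

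\end{document}
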